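\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,hyperref}
\usepackage[centering]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\title[Return time of the edge-reinforced random walk]{Logarithmic Corrections to the Return Time of the Edge-Reinforced Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be the first return time of the linearly edge-reinforced random walk on $\ZZ^d$ in its localized phase. We prove that $\PP(T\ge n)\ge c\,n^{-1/2}(\log n)^{d-1}$ for all $n$, and that this is the true order outside an arbitrarily small proportion of dyadic scales. The same holds for $\PP(T=n)$, $n$ even, with $n^{-3/2}$ in place of $n^{-1/2}$. Moreover $\EE\sqrt{T\wedge n}$ is of order $(\log n)^d$. Thus the pure $n^{-1/2}$ tail found on $\ZZ$ by Basu, Dhar, Kozma and Velusamy~\cite{BDKV} fails in every higher dimension.

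On a Cayley graph, in the localized phase, the tail exponent is $1/2$ if and only if the growth is subexponential. On $\ZZ$ we prove, for every initial weight and with an explicit constant, the local $n^{-3/2}$ law observed numerically in~\cite{BDKV}.
\end{abstract}

\maketitle

\section{Introduction}

The linearly edge-reinforced random walk (ERRW) of Coppersmith and Diaconis~\cite{Dia} is a basic model of motion with long memory. Every edge of a graph starts with a weight $a>0$. The walker picks an adjacent edge with probability proportional to its current weight, crosses it, and raises its weight by one. The resulting process is a mixture of reversible Markov chains~\cite{Dia,MR07}, and Sabot and Tarr\`es~\cite{ST} related its mixing measure to the supersymmetric hyperbolic sigma model. On graphs of bounded degree the walk is exponentially localized for small $a$~\cite{ST,ACK}. It is recurrent on $\ZZ^2$ for every $a$~\cite{SZ}, and transient on $\ZZ^d$, $d\ge3$, for large $a$~\cite{DST}.

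In the localized phase almost every chain in the mixture is positive recurrent, yet the first return time $T$ of the ERRW is heavy-tailed. Basu, Dhar, Kozma and Velusamy~\cite[Theorems~1 and~2]{BDKV} recently proved that $\PP(T\ge n)$ is of order $n^{-1/2}$ on $\ZZ$ for every $a$. For $d\ge2$ and small $a$ they obtained the upper bound
\begin{equation}\label{eq:BDKV}
\PP(T\ge n)\le C\,n^{-1/2}(\log n)^{3d/2}.
\end{equation}
These theorems leave open whether the exponent $1/2$ is correct for $d\ge2$, and whether the logarithm in~\eqref{eq:BDKV} is an artifact of the proof. The simulations of~\cite{BDKV} also indicate that $\PP(T=n)$ decays like $n^{-3/2}$ on $\ZZ$, which is not proved there.

We answer these three questions. The exponent is correct, the logarithm is really present, and its power is $d-1$.

\medskip
\noindent{\bf Theorem (Informal).} Consider the ERRW on $\ZZ^d$ in the localized phase, for instance with $a$ small.
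\begin{itemize}
\item For all even $n$,
\[
\PP(T\ge n)\ge c\,\frac{(\log n)^{d-1}}{n^{1/2}},\qquad \PP(T=n)\ge c\,\frac{(\log n)^{d-1}}{n^{3/2}}.
\]
The reverse inequalities hold, with constant $C/\varepsilon$, outside a proportion $\varepsilon$ of the dyadic scales.
\item $\EE\sqrt{T\wedge n}$ is of order $(\log n)^d$, and $\EE[\sqrt T/(\log T)^b]$ is finite if and only if $b>d$.
\item For $d=1$ and every $a>0$, as $m\to\infty$,
\[
\PP(T=2m)\sim\frac{\Gamma(\frac{a+1}2)^2}{\Gamma(\frac a2)\Gamma(\frac a2+1)}\cdot\frac1{2\sqrt\pi\,m^{3/2}}.
\]
\end{itemize}
\medskip

The precise statements are Theorems~\ref{th:lattice} and~\ref{th:line}. The bounds are proved on all infinite Cayley graphs, and Theorem~\ref{th:growth} determines those on which the exponent is $1/2$. One point remains open: for $d\ge2$ we do not prove the upper bound with power $d-1$ at \emph{every} $n$. For all $n$ we only lower the power in~\eqref{eq:BDKV} from $3d/2$ to $d$; see Remark~\ref{rem:gap}.

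The proofs on Cayley graphs rest on two exact identities, which express the probability of a long excursion through the range of a typical trajectory. Seen from the place where it spends most of its time, a long excursion looks like an ordinary localized trajectory, and its starting point is a vertex visited only once. We show that such vertices are, on average and up to a constant, at least as numerous as the boundary edges of the range. The range has radius of order $\log n$, which accounts for the factor $(\log n)^{d-1}$.

Section~\ref{sec:paths} proves the two identities and the comparison with the boundary of the range, for every $a>0$. Section~\ref{sec:env} recalls the random environment and derives the estimates on the range that we need. Section~\ref{sec:loc} treats the localized phase, and Section~\ref{sec:line} the integer line.

\section{Reversal and rerooting properties of the reinforced walk}\label{sec:paths}

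The results of this section use only the formula for the probability of a finite path.

\subsection{Definition of the walk and probability of a path}

Let $\mathcal G=(V,E)$ be the Cayley graph of an infinite group $V$, with identity $o$, for a finite symmetric generating set $S\not\ni o$. The edges are the pairs $\{v,vs\}$ with $s\in S$, so left multiplications are automorphisms. We write $D=|S|$ for the degree and $|v|$ for the distance from $o$ to $v$. For real $r\ge0$ we set
\[
B(r)=\{v:|v|\le r\},\qquad \mathsf V(r)=|B(r)|.
\]
For a finite set $K\subset V$, let $\partial K$ be the set of edges with exactly one endpoint in $K$.

Fix $a>0$ and put $A=aD$. Under $\PP$, the process $(X_n)_{n\ge0}$ is the ERRW started at $o$ with all initial weights equal to $a$. We define
\[
T=\inf\{n\ge1:X_n=o\},\qquad R_n=\{X_0,\dots,X_n\},\qquad L_n=|\{0\le i<n:X_i=o\}|.
\]
The constants $c,C\in(0,\infty)$ depend only on $\mathcal G$ and $a$ and may change from line to line. We write $f\asymp g$ if $cg\le f\le Cg$.

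For a path $\gamma=(\gamma_0,\dots,\gamma_n)$, let $N_e(\gamma)$ be the number of crossings of the edge $e$ in either direction. Let $\ell_v(\gamma)=|\{0\le i<n:\gamma_i=v\}|$ be the number of departures from $v$. Set
\begin{equation}\label{eq:w}
w(\gamma)=\frac{\prod_{e\in E}\prod_{j=0}^{N_e(\gamma)-1}(a+j)}{\prod_{v\in V}\prod_{j=0}^{\ell_v(\gamma)-1}(A+2j+1)}.
\end{equation}
This weight is invariant under left multiplication. For $k\ge1$ define
\[
\sigma(k)=\prod_{j=0}^{k-1}\frac{A+2j+1}{A+2j},\qquad \rho(k)=\frac{A+2k-1}{A\,\sigma(k)}.
\]
Since $\sigma(k)$ is a constant multiple of $\Gamma(k+\frac{A+1}2)/\Gamma(k+\frac A2)$,
\begin{equation}\label{eq:sqrt}
\sigma(k)\asymp\sqrt k,\qquad \rho(k)\asymp\sqrt k.
\end{equation}

Just before the $(j+1)$-th departure from $v$, the edges at $v$ have total weight $A+2j+1$ if $v\ne o$, and $A+2j$ if $v=o$. The probability that the walk begins with a path $\gamma$ from $o$, of length at least one, is therefore
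\begin{equation}\label{eq:path}
\PP(\gamma)=\sigma(\ell_o(\gamma))\,w(\gamma).
\end{equation}

\subsection{Reversal of a path that does not return}

\begin{theo}\label{th:reversal}
For every $a>0$ and $n\ge1$,
\[
\PP(T>n)=\EE\big[\rho(L_n)\,\one_{\{X_n\notin R_{n-1}\}}\big].
\]
\end{theo}

\begin{proof}
For a path $\gamma$ of length $n$ from $o$, let $\gamma^*=(\gamma_n,\dots,\gamma_0)$ and $\widehat\gamma=\gamma_n^{-1}\gamma^*$. The map $\gamma\mapsto\widehat\gamma$ is an involution on the paths of length $n$ from $o$. The path $\gamma$ does not return to $o$ if and only if $\widehat\gamma$ ends at a vertex that it has not visited before.

Take such a $\gamma$, let $y=\gamma_n\ne o$, and let $k=\ell_y(\gamma^*)=\ell_o(\widehat\gamma)$. The paths $\gamma$ and $\gamma^*$ have the same crossing numbers, and the same numbers of departures from each vertex other than $o$ and $y$. At these two vertices,
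\[
\ell_o(\gamma)=1,\qquad \ell_o(\gamma^*)=0,\qquad \ell_y(\gamma)=k-1,\qquad \ell_y(\gamma^*)=k.
\]
By~\eqref{eq:w} and~\eqref{eq:path},
\[
\frac{\PP(\gamma)}{\PP(\widehat\gamma)}=\frac{\sigma(1)\,w(\gamma)}{\sigma(k)\,w(\gamma^*)}=\frac{\sigma(1)}{\sigma(k)}\cdot\frac{A+2k-1}{A+1}=\rho(k).
\]
Summing over $\gamma$ gives the identity.
\end{proof}

\begin{rema}
For simple random walk the same identity holds with $\rho\equiv1$; it is due to Dvoretzky and Erd\H{o}s~\cite{DE}. The factor $\rho(k)\asymp\sqrt k$ is a finite-time form of the square root that appears in the mixing measure when the starting point is moved. That square root is used in~\cite{MR09} and in~\cite{BDKV}.
\end{rema}

\subsection{Rerooting of a loop}

For $n\ge2$, let $\Omega_n$ be the set of paths of length $n$ from $o$ to $o$. For $\gamma\in\Omega_n$, let $R(\gamma)$ be its vertex set, and let $U(\gamma)$ be the number of vertices $v$ with $\ell_v(\gamma)=1$.

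\begin{theo}\label{th:reroot}
For every $a>0$ and $n\ge2$,
\[
\PP(T=n)=\frac{\sigma(1)}{n}\sum_{\gamma\in\Omega_n}w(\gamma)\,U(\gamma).
\]
\end{theo}

\begin{proof}
By~\eqref{eq:path}, $\PP(T=n)=\sigma(1)\sum_{\gamma\in\Omega_n}w(\gamma)\one_{\{\ell_o(\gamma)=1\}}$. Define $\theta:\Omega_n\to\Omega_n$ by $(\theta\gamma)_i=\gamma_1^{-1}\gamma_{i+1}$, with indices taken modulo $n$. Since $\theta^n$ is the identity, $\theta$ is a bijection. It preserves $w$, and $\ell_o(\theta^i\gamma)=\ell_{\gamma_i}(\gamma)$. Hence, for each $0\le i<n$,
\[
\PP(T=n)=\sigma(1)\sum_{\gamma\in\Omega_n}w(\gamma)\one_{\{\ell_{\gamma_i}(\gamma)=1\}}.
\]
Now average over $i$ and use $\sum_{i=0}^{n-1}\one_{\{\ell_{\gamma_i}(\gamma)=1\}}=U(\gamma)$.
\end{proof}

\subsection{Insertion of a leaf}

We create vertices that are visited once by inserting a detour of two steps, in the manner of Kesten's local modifications of self-avoiding walks~\cite{Kes}. At a vertex with $k$ departures the detour costs a factor of order $1/k$, but it can be inserted in $k$ places.

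\begin{prop}\label{prop:leaf}
For every $a>0$ and $n\ge2$,
\[
\PP(T=n+2)\ge\frac{a(a+1)}{A(A+3)}\cdot\frac1{n+2}\;\EE\left[\frac{|\partial R_n|}{\sigma(L_n)}\,\one_{\{X_n=o\}}\right].
\]
\end{prop}

\begin{proof}
Let $\gamma\in\Omega_n$ and $\{v,y\}\in\partial R(\gamma)$ with $v\in R(\gamma)$. Put $k=\ell_v(\gamma)\ge1$. For each of the $k$ indices $i<n$ with $\gamma_i=v$, form the loop
\[
\gamma'=(\gamma_0,\dots,\gamma_i,y,\gamma_i,\dots,\gamma_n)\in\Omega_{n+2}.
\]
It has two crossings of the previously unused edge $\{v,y\}$, one departure from $y$, and one additional departure from $v$. Therefore
\[
w(\gamma')=\frac{a(a+1)}{(A+1)(A+2k+1)}\,w(\gamma).
\]
The vertex $y$ occurs once in $\gamma'$, so the pair $(\gamma',y)$ determines $\gamma$, $v$ and $i$. Since $k/(A+2k+1)\ge1/(A+3)$, we obtain
\[
\sum_{\gamma'\in\Omega_{n+2}}w(\gamma')U(\gamma')\ge\frac{a(a+1)}{(A+1)(A+3)}\sum_{\gamma\in\Omega_n}w(\gamma)\,|\partial R(\gamma)|.
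\]
Apply Theorem~\ref{th:reroot} on the left and~\eqref{eq:path} on the right, recalling that $\sigma(1)=(A+1)/A$.
\end{proof}

\section{The random environment and the range of the walk}\label{sec:env}

To use these results we need to know how many vertices a typical trajectory visits.

\subsection{The mixing measure and the localized phase}

For conductances $x\in(0,\infty)^E$, put $x_v=\sum_{e\ni v}x_e$. Let $P^x_u$ be the law of the Markov chain started at $u$ with transition probabilities $p(v,v')=x_{\{v,v'\}}/x_v$. Merkl and Rolles~\cite[Section~2]{MR07} construct a probability measure $\QQ$ on $(0,\infty)^E$ such that
\[
\PP=\int P^x_o\,d\QQ(x).
\]
We normalize the conductances by $x_o=1$, and also use $\PP$ and $\EE$ for the joint law of the environment and the walk. Let $\pi_o=1/\sum_vx_v$. The chain $P^x_o$ is positive recurrent exactly when $\pi_o>0$, and in that case $L_n/n\to\pi_o$ almost surely.

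\begin{defi}[Localized phase]\label{def:loc}
The ERRW is \emph{localized} if there are $s\in(0,1]$ and $\mu>0$ such that
\[
\sum_{v\in V}e^{\mu|v|}\,\EE[x_v^s]<\infty.
\]
\end{defi}

On $\ZZ^d$ this says that some fractional moment of $x_v$ decays exponentially. Localization gives $\sum_vx_v^s<\infty$, and hence $\pi_o>0$, almost surely.

\subsection{Some known estimates}\label{sub:known}

We use the following three published results.
\begin{enumerate}
\item (Angel, Crawford and Kozma~\cite[Theorem~2]{ACK}.) For $0<s<1/4$ there is $C(s,D)$ such that, for all sufficiently small $a$ and all edges $e$,
\[
\EE[x_e^s]\le 2D\big(C(s,D)\sqrt a\big)^{\operatorname{dist}(o,e)}.
\]
Since $\mathsf V(r)\le(D+1)^r$, the walk is localized for all $a<a_0(D)$, where $a_0(D)>0$.
\item (Merkl and Rolles~\cite[Section~2]{MR07}.) For every $a>0$, all edges $e,f$ with a common endpoint and all $M\ge1$, one has $\QQ(x_f\ge Mx_e)\le CM^{-a/2}$, with $C$ independent of $e$ and $f$. In particular,
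\begin{equation}\label{eq:ratio}
\EE\big[\log(x_v/x_e)\big]\le C\qquad\text{whenever }v\in e.
\end{equation}
\item (Coulhon and Saloff-Coste~\cite{CSC}; see~\cite[Chapter~6]{LP}.) Let $K\subset V$ be finite and nonempty, and let $r_K$ be the least integer with $\mathsf V(r_K)\ge2|K|$. Then
\begin{equation}\label{eq:CSC}
|\partial K|\ge\frac{|K|}{2r_K}.
\end{equation}
\end{enumerate}

We need a form of~\eqref{eq:CSC} that is monotone in $|K|$.

\begin{prop}\label{prop:iso}
For integers $r'\ge r\ge1$,
\begin{equation}\label{eq:pack}
\frac{\mathsf V(r')}{r'}\ge\frac{\mathsf V(r)}{4r}.
\end{equation}
Moreover, every finite set $K$ with $|K|\ge\mathsf V(r)/2$ satisfies $|\partial K|\ge c\,\mathsf V(r)/r$.
\end{prop}

\begin{proof}
On a geodesic ray from $o$, take the points whose distance from $o$ is a multiple of $2r+1$ and is at most $r'-r$. The balls of radius $r$ around them are disjoint and lie in $B(r')$. Their number $N\ge1$ satisfies $(2r+1)N>r'-r$, so $4rN\ge(2r+1)N+r>r'$. This proves~\eqref{eq:pack}.

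If $|K|\ge\mathsf V(r)/2$, then $r_K\ge r$, because $\mathsf V$ is strictly increasing on the integers. Also $\mathsf V(r_K)\le(D+1)\mathsf V(r_K-1)<2(D+1)|K|$. By~\eqref{eq:CSC} and~\eqref{eq:pack},
\[
|\partial K|\ge\frac{\mathsf V(r_K)}{4(D+1)r_K}\ge\frac{\mathsf V(r)}{16(D+1)r}.\qedhere
\]
\end{proof}

\subsection{A monotonicity property}

The next statement is a standard consequence of reversibility; compare the spectral argument in~\cite{GN}.

\begin{prop}\label{prop:mono}
If $n\ge2$ is even and $n'\ge n$ is an integer, then $\PP(T=n')\le\PP(T=n)$.
\end{prop}

\begin{proof}
Fix $x$. The restriction $Q$ of $p$ to $V\setminus\{o\}$ is a self-adjoint contraction on $\ell^2(V\setminus\{o\})$ with weights $x_v$. Let $f(v)=p(v,o)$. Since $p(o,v)=x_vf(v)$, we have $P^x_o(T=m)=\langle f,Q^{m-2}f\rangle$ for $m\ge2$. With $g=Q^{(n-2)/2}f$,
\[
P^x_o(T=n')=\langle g,Q^{n'-n}g\rangle\le\langle g,g\rangle=P^x_o(T=n).
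\]
Integrate over $x$.
\end{proof}

\subsection{Size of the range}

\begin{prop}\label{prop:rangeup}
If the walk is localized, then $\EE|R_n|\le C\,\mathsf V(C\log n)$ for all $n\ge2$.
\end{prop}

\begin{proof}
By reversibility, $P^x_o(X_m=y)=x_yP^x_y(X_m=o)\le x_y$. Thus, for $y\ne o$,
\[
\PP(y\in R_n)\le\EE[\min(1,nx_y)]\le n^s\,\EE[x_y^s].
\]
Take $r=(s/\mu)\log n$. For $|y|>r$ we have $n^s\le e^{\mu|y|}$, so
\[
\EE|R_n|\le\mathsf V(r)+\sum_{y\in V}e^{\mu|y|}\,\EE[x_y^s].\qedhere
\]
\end{proof}

\begin{prop}\label{prop:rangelow}
Assume that $\QQ(\pi_o>0)>0$. There are $\delta,c_1>0$ such that, for all large $n$ and $r=\lfloor c_1\log n\rfloor$,
\[
\PP\big(L_{2n}-L_n\ge\delta n,\ |R_n|\ge\mathsf V(r)/2\big)\ge\delta.
\]
\end{prop}

\begin{proof}
Choose $\delta>0$ with $\QQ(\pi_o>2\delta)>3\delta$. Since $L_n/n\to\pi_o$ on $\{\pi_o>0\}$, the event
\[
\mathcal E_n=\{\pi_o>0,\ L_n\ge\delta n+1,\ L_{2n}-L_n\ge\delta n\}
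\]
has probability at least $2\delta$ for large $n$.

For $y\ne o$, fix a geodesic $o=v_0,\dots,v_{|y|}=y$ with edges $e_i=\{v_{i-1},v_i\}$. Set $\xi_y=\log\sum_i1/x_{e_i}$. This is nonnegative because $x_{e_1}\le x_o=1$. Using $x_{e_i}\le x_{v_i}$ and then $x_{e_i}\le x_{v_{i-1}}$, we get for each $j\le|y|$
\[
\frac1{x_{e_j}}\le\prod_{i=1}^{j}\frac{x_{v_{i-1}}}{x_{e_i}}\le\prod_{i=1}^{|y|}\frac{x_{v_{i-1}}}{x_{e_i}}.
\]
By~\eqref{eq:ratio}, $\EE\xi_y\le\log|y|+C|y|\le C_1|y|$ for a constant $C_1$.

In a recurrent environment the excursions from $o$ are independent. Since $x_o=1$, the probability that an excursion visits $y$ equals the effective conductance between $o$ and $y$. By Rayleigh monotonicity this is at least $e^{-\xi_y}$. On $\mathcal E_n$, at least $\delta n$ excursions are completed before time $n$. Splitting according to whether $\xi_y\le\frac12\log n$, we find
\[
\PP(\mathcal E_n,\ y\notin R_n)\le\EE\big[\exp(-\delta ne^{-\xi_y})\big]\le e^{-\delta\sqrt n}+\frac{2C_1|y|}{\log n}.
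\]
Take $c_1=\delta/(8C_1)$. For large $n$ the right side is at most $\delta/2$ for all $y\in B(r)$. Markov's inequality now gives
\[
\PP\big(\mathcal E_n,\ |B(r)\setminus R_n|>\mathsf V(r)/2\big)\le\delta.
\]
Together with $\PP(\mathcal E_n)\ge2\delta$, this proves the claim.
\end{proof}

\section{The return time in the localized phase}\label{sec:loc}

We first bound the law of $T$ in terms of the growth function, and then draw the consequences for $\ZZ^d$ and for general groups.

\subsection{Lower and upper bounds on a Cayley graph}

The lower bound needs only positive recurrence.

\begin{theo}\label{th:lower}
Assume that $\QQ(\pi_o>0)>0$. Then, for all $n\ge2$, with $n$ even in the first inequality,
\[
\PP(T=n)\ge\frac{c}{n^{3/2}}\cdot\frac{\mathsf V(c\log n)}{\log n},\qquad
\PP(T\ge n)\ge\frac{c}{n^{1/2}}\cdot\frac{\mathsf V(c\log n)}{\log n}.
\]
\end{theo}

\begin{proof}
Let $n$ be even and large. We apply Proposition~\ref{prop:mono}, and then Proposition~\ref{prop:leaf} with the bound $\sigma(L_m)\le C\sqrt m$ from~\eqref{eq:sqrt}:
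\[
n\,\PP(T=n)\ge\sum_{m=n}^{2n-1}\PP(T=m+2)\ge\frac c{n^{3/2}}\;\EE\left[\sum_{m=n}^{2n-1}|\partial R_m|\,\one_{\{X_m=o\}}\right].
\]
On the event of Proposition~\ref{prop:rangelow}, at least $\delta n$ of these times $m$ have $X_m=o$. For each of them $|R_m|\ge\mathsf V(r)/2$, so $|\partial R_m|\ge c\,\mathsf V(r)/r$ by Proposition~\ref{prop:iso}. The expectation is thus at least $c\,\delta^2n\,\mathsf V(r)/r$, with $r=\lfloor c_1\log n\rfloor$. This proves the first inequality for large even $n$.

Since $\PP(T=n)>0$ for every even $n\ge2$, decreasing $c$ covers the remaining values. The second inequality follows by summing the first over the even integers in $[n,2n]$.
\end{proof}

\begin{theo}\label{th:upper}
For every $a>0$ and $n\ge2$, one has $\EE\sqrt{T\wedge n}\le C\,\EE|R_n|$. If the walk is localized, then
\[
\sqrt n\,\PP(T\ge n)\le\EE\sqrt{T\wedge n}\le C\,\mathsf V(C\log n).
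\]
\end{theo}

\begin{proof}
Theorem~\ref{th:reversal}, together with~\eqref{eq:sqrt} and $L_m\le m$, gives
\begin{equation}\label{eq:new}
\PP(T>m)\le C\sqrt m\;\PP(X_m\notin R_{m-1}),\qquad m\ge1.
\end{equation}
Hence
\[
\EE\sqrt{T\wedge n}=\sum_{m=0}^{n-1}\big(\sqrt{m+1}-\sqrt m\big)\PP(T>m)\le1+C\sum_{m=1}^{n-1}\PP(X_m\notin R_{m-1})\le C\,\EE|R_n|.
\]
The second assertion follows from Proposition~\ref{prop:rangeup}.
\end{proof}

To compare the two theorems scale by scale, set $u_j=2^{j/2}\,\PP(T\ge2^j)$ for $j\ge1$. Summing a geometric series gives $\sum_{j=1}^J2^{j/2}\one_{\{T\ge2^j\}}\le4\sqrt{T\wedge2^J}$. In the localized phase we therefore have
\begin{equation}\label{eq:dyadic}
u_j\ge c\,\frac{\mathsf V(cj)}j,\qquad\sum_{1\le j\le J}u_j\le C\,\mathsf V(CJ)\qquad(j,J\ge1).
\end{equation}

\subsection{The logarithmic correction on $\ZZ^d$}

\begin{theo}\label{th:lattice}
Let $\mathcal G=\ZZ^d$ or, more generally, assume that $\mathsf V(r)\asymp r^d$ for $r\ge1$. Suppose that the walk is localized, as is the case for $a<a_0(D)$.
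\begin{enumerate}
\item For all $n\ge2$, with $n$ even in the second inequality,
\[
\PP(T\ge n)\ge c\,n^{-1/2}(\log n)^{d-1},\qquad\PP(T=n)\ge c\,n^{-3/2}(\log n)^{d-1}.
\]
\item For each $\varepsilon\in(0,1)$ there is a set $\mathcal B$ of positive integers, with $|\mathcal B\cap[1,J]|\le\varepsilon J$ for all $J\ge1$, such that
\[
\PP(T\ge n)\le\frac C\varepsilon\,n^{-1/2}(\log n)^{d-1},\qquad\PP(T=n)\le\frac C\varepsilon\,n^{-3/2}(\log n)^{d-1}
\]
whenever $2^{j+1}\le n<2^{j+2}$ with $j\ge1$ and $j\notin\mathcal B$.
\item For $n\ge2$, $\EE\sqrt{T\wedge n}\asymp(\log n)^d$. In particular $\PP(T\ge n)\le C\,n^{-1/2}(\log n)^d$.
\item For $b\in\mathbb R$, $\EE\big[\sqrt T/(\log T)^b\big]<\infty$ if and only if $b>d$.
\end{enumerate}
\end{theo}

\begin{proof}
Part (1) is Theorem~\ref{th:lower}, and the upper bounds in (3) are Theorem~\ref{th:upper}. The lower bound in (3) follows by inserting (1) into $\EE\sqrt{T\wedge n}=\sum_{m=1}^n(\sqrt m-\sqrt{m-1})\PP(T\ge m)$.

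For (2), let $\mathcal B=\{j\ge1:u_j>Mj^{d-1}\}$, with $M$ to be chosen. By~\eqref{eq:dyadic}, for real $J\ge1$,
\[
M(J/2)^{d-1}\,\big|\mathcal B\cap(J/2,J]\big|\le CJ^d.
\]
Applying this to $J,J/2,J/4,\dots$ gives $|\mathcal B\cap[1,J]|\le C_2J/M$ for a constant $C_2$. We take $M=C_2/\varepsilon$. Let $j\notin\mathcal B$ and $2^{j+1}\le n<2^{j+2}$. Then
\[
\PP(T\ge n)\le\PP(T\ge2^j)\le M\,2^{-j/2}j^{d-1}.
\]
The interval $[2^j,2^{j+1})$ contains $2^{j-1}$ even integers, so Proposition~\ref{prop:mono} also gives $\PP(T=n)\le2^{1-j}\,\PP(T\ge2^j)$. Both bounds in (2) follow.

For (4), note that $2\le T<\infty$ almost surely. The sum $\sum_{j=1}^J2^{j/2}j^{-b}$ is comparable to its last term, with constants depending on $b$. The expectation in (4) is therefore finite if and only if $\sum_ju_jj^{-b}<\infty$. By~\eqref{eq:dyadic}, the terms with $2^k\le j<2^{k+1}$ add up to a quantity of order $2^{k(d-b)}$. The series converges exactly when $b>d$.
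\end{proof}

\begin{rema}\label{rem:gap}
Parts (1) and (2) show that
\[
0<\liminf_{n\to\infty}\frac{\sqrt n\,\PP(T\ge n)}{(\log n)^{d-1}}<\infty,
\]
so no other power of the logarithm can describe the tail. For $d\ge2$ we have not shown that the corresponding upper limit is finite. By~\eqref{eq:new}, it would suffice to prove $\EE|R_{2n}\setminus R_n|\le C(\log n)^{d-1}$ for every $n$. A similar difficulty arises for the perimeter of the Eden cluster and of first-passage percolation balls, where the bounds of surface order in~\cite{Bou,DHL} hold on average or for most times.
\end{rema}

\subsection{A characterization theorem: return exponent and volume growth}

\begin{theo}\label{th:growth}
Consider a localized ERRW on an infinite Cayley graph.
\begin{itemize}
\item If the growth is subexponential, then $\PP(T\ge n)=n^{-1/2+o(1)}$. If it is exponential, then $\PP(T\ge n)\ge c\,n^{-1/2+\eta}$ for some $\eta>0$.
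\item $\sqrt n\,\PP(T\ge n)\to\infty$ if and only if $\sup_{r\ge1}\mathsf V(r)/r=\infty$.
\end{itemize}
\end{theo}

\begin{proof}
We always have $\mathsf V(r)\ge r$, so Theorem~\ref{th:lower} gives $\PP(T\ge n)\ge cn^{-1/2}$. Under subexponential growth $\mathsf V(C\log n)=n^{o(1)}$, and Theorem~\ref{th:upper} gives the matching bound. Under exponential growth $\mathsf V(c\log n)$ grows at least like a positive power of $n$, and Theorem~\ref{th:lower} gives the stated inequality.

If $\mathsf V(r)/r$ is unbounded, then it tends to infinity by~\eqref{eq:pack}, and so does $\sqrt n\,\PP(T\ge n)$ by Theorem~\ref{th:lower}. If it is bounded, then~\eqref{eq:dyadic} gives $\sum_{j\le J}u_j\le CJ$, so $u_j$ does not tend to infinity.
\end{proof}

\section{The return time on the integer line}\label{sec:line}

On $\ZZ$ the generating function of $T$ can be computed for every $a>0$. Throughout this section,
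\[
\alpha=\frac a2,\qquad\beta=\frac{a+1}2,
\]
and $\mathrm B(\cdot,\cdot)$ is the Beta function. By Pemantle~\cite[Lemmas~1 and~2]{Pem}, the ERRW on $\ZZ$ is a random walk in an environment with independent sites. At a site $i\ne0$, the probability $\omega_i$ of stepping away from the origin has law $\mathrm{Beta}(\alpha,\beta)$.

\subsection{The generating function}

Fix $z\in(0,1)$. For the chain in the environment $\omega$ started at $i\ge1$, let $\tau$ be the hitting time of $i-1$, and set
\[
h_i=E^\omega_i\big[z^{(\tau-1)/2}\one_{\{\tau<\infty\}}\big].
\]
The law of this transform in a Beta environment was found by Sabot and Tournier~\cite{STo}, who used it to compute a large deviation rate function. We include a short proof.

\begin{prop}[Sabot--Tournier]\label{prop:hyp}
The variable $h_1$ has a density on $(0,1)$ proportional to
\begin{equation}\label{eq:density}
h^{\beta-1}(1-h)^{\alpha-1}(1-zh)^{-\beta}.
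\end{equation}
\end{prop}

\begin{proof}
Conditioning on the first step gives $h_i=1-\omega_i+\omega_izh_{i+1}h_i$. Thus $h_i=\Phi_{\omega_i}(h_{i+1})$, where
\[
\Phi_\omega(h)=\frac{1-\omega}{1-\omega zh}
\]
is an increasing map from $[0,1]$ to itself. Let $\Psi_N=\Phi_{\omega_1}\circ\dots\circ\Phi_{\omega_N}$. Then $\Psi_N(0)$ and $\Psi_N(1)$ are the values of $h_1$ for the chain killed, respectively reflected, at $N+1$. They differ only through paths that reach $N+1$, so $\Psi_N(1)-\Psi_N(0)\le z^N$. Hence $|\Psi_N(h)-h_1|\le z^N$ for all $h\in[0,1]$. It therefore suffices to show that~\eqref{eq:density} is preserved by $\Phi_\omega$, for an independent $\omega\sim\mathrm{Beta}(\alpha,\beta)$.

Let $h$ have the law~\eqref{eq:density} and let $g=\Phi_\omega(h)$. Then $\frac{1-g}g=\frac\omega{1-\omega}(1-zh)$. The variable $\omega/(1-\omega)$ has density $t^{\alpha-1}(1+t)^{-\alpha-\beta}/\mathrm B(\alpha,\beta)$, so the conditional density of $g$ given $h$ is
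\[
\frac{(1-zh)^\beta\,g^{\beta-1}(1-g)^{\alpha-1}}{\mathrm B(\alpha,\beta)\,(1-zgh)^{\alpha+\beta}}.
\]
Its product with~\eqref{eq:density} is symmetric in $g$ and $h$. Thus $g$ and $h$ have the same law.
\end{proof}

\subsection{The local limit law}

\begin{theo}\label{th:line}
For the ERRW on $\ZZ$ with any initial weight $a>0$, and for $0<z<1$,
\begin{equation}\label{eq:gf}
\EE\big[z^{T/2}\big]=\frac{\beta z}{\alpha+\beta}\cdot\frac{{}_2F_1(\beta,\beta+1;\alpha+\beta+1;z)}{{}_2F_1(\beta,\beta;\alpha+\beta;z)}.
\end{equation}
With $K_a=\Gamma(\beta)^2/\big(\Gamma(\alpha)\Gamma(\alpha+1)\big)$, as $m\to\infty$,
\[
\PP(T>2m)\sim\frac{K_a}{\sqrt{\pi m}},\qquad\PP(T=2m)\sim\frac{K_a}{2\sqrt\pi\,m^{3/2}}.
\]
\end{theo}

\begin{proof}
The first step is independent of the environment away from the origin, and the two half-lines have the same law. Hence $\EE[z^{T/2}]=z\,\EE[h_1]$. Proposition~\ref{prop:hyp} and Euler's integral for ${}_2F_1$ give~\eqref{eq:gf}. The same proposition gives
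\[
1-\EE\big[z^{T/2}\big]=\frac{I_{\beta-1}(z)}{I_\beta(z)},\qquad I_\kappa(z)=\int_0^1h^{\beta-1}(1-h)^{\alpha-1}(1-zh)^{-\kappa}\,dh.
\]

Let $z\uparrow1$, and recall that $\beta-\alpha=1/2$. We have $I_{\beta-1}(z)\to\mathrm B(\beta,\frac12)$, by monotone convergence if $\beta\ge1$ and by dominated convergence otherwise. In $I_\beta(z)$, the range $h\le1/2$ contributes $O(1)$. On the remaining range we substitute $1-h=\epsilon t$ with $\epsilon=1-z$. By dominated convergence,
\[
I_\beta(z)=O(1)+\epsilon^{-1/2}\int_0^{1/(2\epsilon)}(1-\epsilon t)^{\beta-1}t^{\alpha-1}(1+zt)^{-\beta}\,dt\sim\epsilon^{-1/2}\,\mathrm B(\alpha,\tfrac12).
\]
Since $\mathrm B(\beta,\frac12)/\mathrm B(\alpha,\frac12)=K_a$, we obtain $1-\EE[z^{T/2}]\sim K_a\sqrt{1-z}$. In particular $T<\infty$ almost surely.

Put $t_m=\PP(T>2m)$. As $T$ is even,
\[
\sum_{m\ge0}t_mz^m=\frac{1-\EE[z^{T/2}]}{1-z}\sim\frac{K_a}{\sqrt{1-z}}.
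\]
The sequence $(t_m)$ is monotone, so the Tauberian theorem for power series~\cite[Section~XIII.5]{Fel} gives $t_m\sim K_a/\sqrt{\pi m}$.

Finally, $\PP(T=2m)$ is non-increasing in $m$ by Proposition~\ref{prop:mono}. For $\lambda>1$ and large $m$ this implies
\[
\frac{t_m-t_{\lfloor\lambda m\rfloor}}{\lfloor\lambda m\rfloor-m}\le\PP(T=2m)\le\frac{t_{\lfloor m/\lambda\rfloor}-t_m}{m-\lfloor m/\lambda\rfloor}.
\]
Multiply by $m^{3/2}$, let $m\to\infty$, and then let $\lambda\downarrow1$. Both bounds tend to $K_a/(2\sqrt\pi)$.
\end{proof}

\begin{rema}
Simple random walk satisfies the same asymptotics with $K_a$ replaced by $1$. Strict log-convexity of the Gamma function gives $K_a<1$, and $K_a\to1$ as $a\to\infty$. On $\ZZ$, reinforcement therefore lowers the tail of the return time by exactly the factor $K_a$ in the limit.
\end{rema}

\end{document}
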